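\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Vp}{V^\parallel}
\newcommand{\dVp}{\dot V^\parallel}
\newcommand{\chie}{\chi^\varepsilon}
\newcommand{\pc}{p^\chi}
\newcommand{\qc}{q^\chi}
\newcommand{\ps}[1]{\psi^{(#1)}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\onorm}[1]{\lVert #1\rVert_{\mathrm{op}}}
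\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}

\title{A short derivation of the 1d NLS equation for strongly confined 3d bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study $N$ bosons in a cigar-shaped trap of width $\eps$, with a repulsive
interaction of range $(N/\eps^2)^{-\beta}$, $\beta\in(0,1)$. Bo{\ss}mann proved that,
as $(N,\eps)\to(\infty,0)$, an initial condensate survives and follows a
one-dimensional cubic nonlinear Schr\"odinger equation. We give a short,
self-contained proof of this theorem. It rests on two observations: the rescaled
interaction is uniformly bounded by the energy of a single particle, and the expected
logarithm of the number of excitations changes at a bounded rate. The argument also
weakens the hypotheses. In particular, condensation persists whenever the initial
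energy per particle is bounded, whether or not it converges to the NLS energy.
\end{abstract}

\section{Introduction}

Our subject is a gas of $N$ bosons in $\R^3$ which a trap squeezes into a tube of width
$\eps$ around a line. We write $z=(x,y)\in\R\times\R^2$, where $x$ is the coordinate
along the tube. The Hamiltonian is
\begin{equation}\label{H}
H(t)=\sum_{j=1}^N\Big(-\Delta_j+\tfrac1{\eps^2}V^\perp\big(\tfrac{y_j}{\eps}\big)
+\Vp(t,z_j)\Big)+\sum_{1\le i<j\le N}w(z_i-z_j),
\end{equation}
with a confining potential $V^\perp$ and a bounded external field $\Vp$. The interaction
$w\ge0$ depends on $N$ and $\eps$. Its integral is of order $\eps^2/N$ and its range is
of order
\[
\mu:=\big(N/\eps^2\big)^{-\beta},\qquad \beta\in(0,1).
\]
The standard example is $w(z)=\eps^2N^{-1}\mu^{-3}w_0(z/\mu)$ for a fixed profile $w_0$.
The state $\psi(t)=\psi^{N,\eps}(t)\in L^2(\R^{3N})$ is symmetric in the particles and
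solves
\begin{equation}\label{SE}
i\partial_t\psi(t)=H(t)\psi(t).
\end{equation}
We denote its reduced density matrices by
$\gamma^{(k)}(t):=\Tr_{k+1,\dots,N}|\psi(t)\rangle\langle\psi(t)|$.

Let $\chi$ be the ground state of $-\Delta_y+V^\perp$ and put
$\chie(y):=\eps^{-1}\chi(y/\eps)$. Bo{\ss}mann \cite[Theorem~1]{B} showed the following
for every $\beta\in(0,1)$, in the regime $\eps^2\ll\mu\ll\eps$. If the gas is initially
condensed in $\Phi_0\chie$ and has the corresponding energy, then at time $t$ it is
condensed in $\Phi(t)\chie$ and again has the corresponding energy, where
\begin{equation}\label{NLS}
i\partial_t\Phi=\big(-\partial_x^2+\Vp(t,(x,0))+b|\Phi|^2\big)\Phi,\qquad\Phi(0)=\Phi_0 .
\end{equation}
In the standard example, $b=\int w_0\int\chi^4$. The purpose of this paper is a much
shorter proof of this result.

The proof in \cite{B} uses Pickl's counting method \cite{P11,P15}, which follows the
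number $\mathcal N$ of particles outside the condensate. It closes a Gr\"onwall
inequality for a smoothed version of $\lr{\sqrt{\mathcal N/N}}$ plus the energy defect.
This requires two integrations by parts against Green's functions, one in three
dimensions and one in one dimension, and a refined estimate showing that the excited
particles carry little kinetic energy. We also count excitations, but two changes make
all these steps unnecessary.

First, the condition $\eps^2\ls\mu$ says that $Nw$ is bounded in $L^{3/2}(\R^3)$. By
Sobolev's inequality and the transverse spectral gap, $Nw(z_1-z_2)$ is then dominated by
the renormalised energy of particle~$1$, uniformly in $N$ and $\eps$
(Lemma~\ref{lem:form}). Hence the singularity of $w$ can be handled by the
Cauchy--Schwarz inequality.

Second, we replace the square root by a logarithm. Up to small errors, the probability
current out of the sector $\mathcal N=n$ is at most $n$ times the energy stored in that
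sector and its neighbours. The slope of the logarithm cancels the factor $n$, and what
remains sums to the energy per particle. Therefore $\lr{\log(1+\mathcal N/(\delta N))}$
stays bounded even when $\delta$ tends to zero, and this forces $\lr{\mathcal N}/N\to0$.
The kinetic energy of the excitations only has to be bounded, not small.

\medskip
Let us place this in the literature. The three-dimensional NLS equation was derived from
the many-body dynamics by Erd\H{o}s, Schlein and Yau \cite{ESY}. Dimensional reduction
was treated by Chen and Holmer \cite{CH13,CH17} with the BBGKY hierarchy, for ranges of
$\beta$ below $\frac12$, and by von Keler and Teufel \cite{KT} with the counting method,
for $\beta<\frac13$. The approach of \cite{B} was extended to $\beta=1$ by Bo{\ss}mann
and Teufel \cite{BT} and to disc-shaped traps in \cite{B2}. Rosenzweig \cite{R} applied
the counting method, with the square-root weight and the energy defect, to the
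one-dimensional $\delta$-interaction. For a fixed form-bounded interaction satisfying
additional compactness and well-posedness conditions, Liard \cite{L} obtained the
mean-field limit from an energy bound alone, using Wigner measures and uniqueness for a
Liouville equation.

Several of our tools come from earlier work. The projections onto the sectors and the
splitting into three terms are Pickl's \cite{P11,P15}; see also \cite{LNSS} for the
decomposition by the number of excitations. The average over particles in
Section~\ref{sec:J2} goes back to Knowles and Pickl \cite{KP}. The way we control the
pair kernel there, by its operator norm and a weighted Hilbert--Schmidt norm, is in the
spirit of Nam and Napi\'orkowski \cite{NN}. The logarithmic functional is modelled on the
one used by Crippa and De Lellis \cite{CDL} for flows of Sobolev vector fields. We are
not aware of an earlier use of it in the counting method.

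Section~\ref{sec:main} contains the assumptions and the theorem. In
Section~\ref{sec:proof} we deduce the theorem from two propositions, which are proved in
Section~\ref{sec:prop}. The appendix recalls why \eqref{SE} and \eqref{NLS} are well
posed.

\section{Main result}\label{sec:main}

All limits are taken along a fixed sequence $(N,\eps)\to(\infty,0)$, with $N\ge3$ and
$\eps<1$, such that
\begin{equation}\label{regime}
\sup\frac{\eps^2}{\mu}<\infty\qquad\text{and}\qquad\frac{\mu}{\eps}\to0 .
\end{equation}
Let $E_0$ be the ground state energy of $-\Delta_y+V^\perp$. The many-body and the
effective energy per particle are
\begin{align*}
E(t)&:=\tfrac1N\lr{\psi(t),H(t)\psi(t)}-\tfrac{E_0}{\eps^2},\\
\mathcal E(t)&:=\big\langle\Phi(t),\big(-\partial_x^2+\Vp(t,(x,0))
+\tfrac b2|\Phi(t)|^2\big)\Phi(t)\big\rangle .
\end{align*}
We make four assumptions.

\begin{itemize}
\item[A1] \emph{Interaction.} The function $w=w_{N,\eps}$ is even and vanishes for
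$|z|>C\mu$, and $0\le w\le C\eps^2N^{-1}\mu^{-3}$, with $C$ independent of $(N,\eps)$.
Moreover,
\[
b_{N,\eps}:=\frac N{\eps^2}\int_{\R^3}w\int_{\R^2}\chi^4\longrightarrow b .
\]
\item[A2] \emph{Confining potential.} The self-adjoint operator $-\Delta_y+V^\perp$, with
quadratic form $\int(|\nabla u|^2+V^\perp|u|^2)$, has a simple lowest eigenvalue $E_0$
below its essential spectrum. The real, normalised ground state $\chi$ is bounded, and so
is $(V^\perp-E_0)_-$.
\item[A3] \emph{External field.} $\Vp$ is real, and $\Vp(\cdot,z)\in C^1(\R)$ for each
$z$. For each $t$, the functions $\Vp(t,\cdot)$ and $\dVp(t,\cdot)$ are bounded and
continuous, and $t\mapsto\norm{\dVp(t)}_{L^\infty}$ is locally integrable.
\item[A4] \emph{Initial data.} The symmetric vectors $\psi(0)\in\mathcal D(H(0))$ and the
fixed function $\Phi_0\in H^2(\R)$ are normalised, and
\[
\Tr\big|\gamma^{(1)}(0)-|\Phi_0\chie\rangle\langle\Phi_0\chie|\big|\to0,
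\qquad \sup_{(N,\eps)}E(0)<\infty .
\]
\end{itemize}

Under these assumptions \eqref{SE} and \eqref{NLS} have global solutions, which are $C^1$
in $L^2$ and continuous in $\mathcal D(H(0))$ and $H^2(\R)$, respectively
(Appendix~\ref{app}). They remain normalised and obey
\begin{equation}\label{balance}
\begin{aligned}
E(t)-E(0)&=\int_0^t\Tr\big(\dVp(s)\gamma^{(1)}(s)\big)\d s,\\
\mathcal E(t)-\mathcal E(0)&=\int_0^t\lr{\Phi(s),\dVp(s,(x,0))\Phi(s)}\d s .
\end{aligned}
\end{equation}

\begin{thm}\label{thm}
Let $\beta\in(0,1)$, and assume \eqref{regime} and A1--A4. Then, for all $T>0$ and
$k\in\mathbb N$,
\begin{equation}\label{T1}
\sup_{|t|\le T}\Tr\Big|\gamma^{(k)}(t)
-|\Phi(t)\chie\rangle\langle\Phi(t)\chie|^{\otimes k}\Big|\longrightarrow0
\end{equation}
and
\begin{equation}\label{T2}
\sup_{|t|\le T}\Big|\big(E(t)-\mathcal E(t)\big)-\big(E(0)-\mathcal E(0)\big)\Big|
\longrightarrow0 .
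\end{equation}
In particular, if $E(0)\to\mathcal E(0)$, then $E(t)\to\mathcal E(t)$ for every $t\in\R$.
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Theorem~\ref{thm} contains \cite[Theorem~1]{B}. That theorem assumes in addition
that $\eps^2/\mu\to0$, that $E(0)\to\mathcal E(0)$, that $w$ is radial, that $b_{N,\eps}$
converges at an algebraic rate, and that $\chi$ and $\Vp$ are more regular. The bound on
$w$ in A1 is the one in \cite{B}, since $\eps^2N^{-1}\mu^{-3}=(N/\eps^2)^{3\beta-1}$. The
local integrability in A3 enters \cite{B} through the definition of the function
$\mathfrak e(t)$.
\item Our proof gives a logarithmic rate in \eqref{T1}; see Corollary~\ref{cor:rate}. In
a corollary separate from the theorem, \cite{B} obtains an algebraic rate which involves
$|E(0)-\mathcal E(0)|$. We do not reprove that rate.
\end{enumerate}
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

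Fix $T>0$. From now on $|t|\le T$, and we often omit the argument $t$. We write $A\ls B$
if $A\le CB$ with a constant that depends only on $T$ and on the fixed data and bounds in
\eqref{regime} and A1--A4. Norms without subscript are $L^2$-norms, and a subscript on an
operator names the particles on which it acts. Put
\begin{align*}
\varphi(t)&:=\Phi(t)\chie, &
K&:=1-\Delta+\tfrac1{\eps^2}\big(V^\perp(\tfrac y\eps)-E_0\big)\ge1,\\
W&:=(N-1)w, &
U(t,z)&:=\Vp(t,z)-\Vp(t,(x,0))-b|\Phi(t,x)|^2,
\end{align*}
as well as $W_{ij}:=W(z_i-z_j)$ and $Z_{ij}:=W_{ij}+U_i+U_j$.

\begin{definition}
Let $p:=|\varphi\rangle\langle\varphi|$, $q:=1-p$ and $\mathcal N:=\sum_{j=1}^Nq_j$. The
spectral projection of $\mathcal N$ for the eigenvalue $n$ is
\[
P_n:=\sum_{\substack{I\subseteq\{1,\dots,N\}\\|I|=n}}\ \prod_{j\in I}q_j\prod_{j\notin I}p_j .
\]
We write $\ps n:=P_n\psi$, which is zero for $n>N$. For $\delta>0$ we define
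\[
\alpha_\delta(t):=\sum_{n=0}^N\log\Big(1+\frac n{\delta N}\Big)\norm{\ps n(t)}^2 .
\]
\end{definition}

Since $\varphi\in\mathcal D(K)$, the projections $p_j$ and $P_n$ preserve
$\mathcal D(H(t))=\bigcap_j\mathcal D(K_j)$. By symmetry,
$\norm{q_1\psi}^2=\sum_n\frac nN\norm{\ps n}^2$. Concavity gives
$s\log(1+1/\delta)\le\log(1+s/\delta)\le s/\delta$ for $s\in[0,1]$, and therefore
\begin{equation}\label{compare}
\log(1+1/\delta)\,\norm{q_1\psi}^2\le\alpha_\delta\le\delta^{-1}\norm{q_1\psi}^2 .
\end{equation}

\begin{prop}\label{prop:alpha}
For every $\delta>0$, the function $\alpha_\delta$ is $C^1$ and
\[
\Big|\frac{\d}{\d t}\alpha_\delta\Big|\le
2\sum_{n=0}^N\frac{|J^{(1)}_n|+|J^{(2)}_n|+|J^{(3)}_n|}{\delta+n/N},
\]
where
\begin{align*}
J^{(1)}_n&:=\lr{\ps{n+1},q_1p_2Z_{12}\,p_1p_2\ps n},\\
J^{(2)}_n&:=\lr{\ps{n+2},q_1q_2W_{12}\,p_1p_2\ps n},\\
J^{(3)}_n&:=\lr{\ps{n+1},q_1q_2Z_{12}\,p_1q_2\ps n}.
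\end{align*}
\end{prop}

The term $J^{(1)}_n$ tests whether \eqref{NLS} is the correct equation. The term
$J^{(2)}_n$ creates a pair of excitations, and in $J^{(3)}_n$ an existing excitation
creates another one. We estimate them in terms of
\[
a_n:=\big(\norm{\ps n}^2+\norm{K_1^{1/2}q_1\ps n}^2\big)^{1/2},\qquad
R(t):=\norm{K^{-1/2}r},\qquad r:=\big(W*|\varphi|^2+U\big)\varphi .
\]

\begin{prop}\label{prop:J}
\begin{enumerate}[label=(\alph*)]
\item We have $\sum_na_n^2\ls1$ and, uniformly in $n$,
\[
|J^{(1)}_n|\le R\,a_{n+1}a_n,\qquad
|J^{(2)}_n|\ls\big(\tfrac nN+N^{-1/2}\big)a_{n+2}a_n,\qquad
|J^{(3)}_n|\ls\tfrac nN\,a_{n+1}a_n .
\]
\item With $\nu(t):=\norm{(\Vp(t,z)-\Vp(t,(x,0)))\varphi(t)}$,
\[
R(t)\ls\tfrac\mu\eps+\eps+\tfrac1N+|b_{N,\eps}-b|+\nu(t),
\qquad\text{and}\qquad\int_{-T}^TR(t)\d t\to0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm}]
Choose
\begin{equation}\label{delta}
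\delta:=\norm{q_1(0)\psi(0)}^2+N^{-1/2}+\int_{-T}^TR(t)\d t .
\end{equation}
Since $\norm{q_1\psi}^2=\Tr\big(p(p-\gamma^{(1)})\big)\le\Tr|\gamma^{(1)}-p|$, assumption
A4 and Proposition~\ref{prop:J}(b) give $\delta\to0$. By \eqref{compare},
$\alpha_\delta(0)\le1$. Propositions~\ref{prop:alpha} and \ref{prop:J}(a), together with
$N^{-1/2}\le\delta$, yield
\[
\Big|\frac{\d}{\d t}\alpha_\delta\Big|
\ls\sum_{n=0}^N\frac{n/N+N^{-1/2}+R(t)}{\delta+n/N}\,(a_{n+1}+a_{n+2})a_n
\ls1+\frac{R(t)}\delta .
\]
As $\int_{-T}^TR\le\delta$, integration gives $\alpha_\delta(t)\ls1$. Hence, by
\eqref{compare},
\begin{equation}\label{condensation}
\sup_{|t|\le T}\norm{q_1(t)\psi(t)}^2\ls\frac1{\log(1+1/\delta)}\longrightarrow0 .
\end{equation}

To pass to the density matrices, let $\Pi:=p_1\cdots p_k$ and $s:=\norm{(1-\Pi)\psi}\le1$.
Then $s^2\le k\norm{q_1\psi}^2$, because $1-\Pi\le q_1+\dots+q_k$. The operators
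$|\psi\rangle\langle\psi|$ and $|\Pi\psi\rangle\langle\Pi\psi|$ differ by at most $2s$ in
trace norm, and their partial traces are $\gamma^{(k)}$ and $(1-s^2)p^{\otimes k}$. Thus
\begin{equation}\label{trace}
\Tr\big|\gamma^{(k)}-p^{\otimes k}\big|\le2s+s^2\le3\sqrt k\,\norm{q_1\psi},
\end{equation}
which proves \eqref{T1}.

By \eqref{balance}, the left side of \eqref{T2} is at most the integral over $[-T,T]$ of
\[
\norm{\dVp(t)}_{L^\infty}\Tr\big|\gamma^{(1)}(t)-p(t)\big|
+\int_{\R^3}\big|\dVp(t,(x,\eps y))-\dVp(t,(x,0))\big|\,|\Phi(t,x)|^2\chi(y)^2\d x\d y .
\]
This expression is bounded by $4\norm{\dVp(t)}_{L^\infty}$. It tends to zero for each
$t$, by \eqref{T1} and the continuity of $\dVp(t,\cdot)$. Dominated convergence gives
\eqref{T2}.
\end{proof}

Combining \eqref{condensation} and \eqref{trace}, we have also shown the following.

\begin{cor}\label{cor:rate}
With $\delta$ as in \eqref{delta}, the left side of \eqref{T1} is
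$\ls\big(k/\log(1+1/\delta)\big)^{1/2}$.
\end{cor}

\section{Proofs of the propositions}\label{sec:prop}

\subsection{Preliminaries}

We need two counting identities and one bound on the interaction.

\begin{lem}\label{lem:count}
\begin{enumerate}[label=(\alph*)]
\item Each $\ps n$ is symmetric, and $\norm{q_j\ps n}^2=\frac nN\norm{\ps n}^2$.
\item The vectors $\xi_n:=K_1^{1/2}q_1\ps n$ are mutually orthogonal, and
$\norm{q_2\xi_{n+1}}^2=\frac n{N-1}\norm{\xi_{n+1}}^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $P_n$ commutes with permutations and $\sum_jq_j\ps n=n\ps n$. The
vector $\xi_n$ is symmetric in $z_2,\dots,z_N$ and satisfies
$\sum_{j\ge2}q_j\xi_n=(n-1)\xi_n$. This gives (b).
\end{proof}

Let $\pc:=1\otimes|\chie\rangle\langle\chie|$ and $\qc:=1-\pc$ on
$L^2(\R)\otimes L^2(\R^2)$. Both projections commute with $K$, and $K=1-\partial_x^2$ on
the range of $\pc$. By A2 and scaling, the transverse spectral gap is a fixed positive
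multiple of $\eps^{-2}$, and the potential in $K$ is bounded below by $-C\eps^{-2}$.
Hence, for $u\in\mathcal D(K^{1/2})$,
\begin{equation}\label{gap}
\norm{\qc u}\ls\eps\norm{K^{1/2}\qc u},\qquad
\norm{\nabla u}\ls\norm{K^{1/2}u}+\eps^{-1}\norm u .
\end{equation}
Moreover, A1, A2 and \eqref{regime} give
\begin{equation}\label{sizes}
\norm W_{L^1}\ls\eps^2,\qquad \norm W_{L^{3/2}}\ls\frac{\eps^2}\mu\ls1,\qquad
\norm\chie_{L^\infty}\ls\eps^{-1}.
\end{equation}

\begin{lem}\label{lem:form}
$\onorm{W_{12}^{1/2}K_1^{-1/2}}\ls1$.
\end{lem}

\begin{proof}
Let $u\in\mathcal D(K^{1/2})$ and write $u=f\chie+v$, where $f=f(x)$ and $v=\qc u$. Then
$\norm{K^{1/2}u}^2=\norm f_{H^1}^2+\norm{K^{1/2}v}^2$. The Sobolev inequalities in one
and three dimensions, together with \eqref{gap}, give
\[
\norm f_{L^\infty(\R)}\le\norm f_{H^1(\R)},\qquad
\norm v_{L^6(\R^3)}\ls\norm{\nabla v}\ls\norm{K^{1/2}v}.
\]
By H\"older's inequality and \eqref{sizes}, uniformly in $z_2$,
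\[
\int_{\R^3}W(z_1-z_2)|u(z_1)|^2\d z_1
\le2\norm W_{L^1}\norm{f\chie}_{L^\infty}^2+2\norm W_{L^{3/2}}\norm v_{L^6}^2
\ls\norm{K^{1/2}u}^2 .
\]
Apply this in the variable $z_1$ and integrate over $z_2,\dots,z_N$.
\end{proof}

\subsection{A priori estimate of the kinetic energy}

\begin{lem}\label{lem:apriori}
\begin{enumerate}[label=(\alph*)]
\item $\norm\Phi_{L^\infty}+\norm U_{L^\infty}\ls1$ and
$\norm\varphi_{L^\infty}+\norm{\nabla\varphi}\ls\eps^{-1}$.
\item $\sum_na_n^2\ls1$.
\item $\onorm{K_1^{-1/2}W_{12}p_1}+\onorm{K_1^{-1/2}Z_{12}p_1}\ls1$.
\end{enumerate}
\end{lem}

\begin{proof}
By A3, A4 and \eqref{balance}, the quantities $\norm{\Vp(t)}_{L^\infty}$, $E(t)$ and
$\mathcal E(t)$ are bounded from above, uniformly in $|t|\le T$ and $(N,\eps)$. Since
$E=\lr{\psi,(K_1-1+\Vp_1+\frac12W_{12})\psi}$ and $W,b\ge0$, it follows that
\[
\norm{K_1^{1/2}\psi}\ls1,\qquad
\onorm{K^{1/2}p}=\norm{K^{1/2}\varphi}=\norm\Phi_{H^1}\ls1 .
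\]
Together with $\norm\Phi_{L^\infty}\le\norm\Phi_{H^1}$, \eqref{gap} and \eqref{sizes},
this gives (a). By Lemma~\ref{lem:count}(b),
\[
\sum_na_n^2=1+\norm{K_1^{1/2}q_1\psi}^2
\le1+\big(\norm{K_1^{1/2}\psi}+\onorm{K^{1/2}p}\big)^2\ls1 .
\]
Finally, Lemma~\ref{lem:form} gives
$\onorm{K_1^{-1/2}W_{12}p_1}\le\onorm{W_{12}^{1/2}K_1^{-1/2}}^2\onorm{K^{1/2}p}\ls1$. The
same bound holds for $Z_{12}$, because $U$ is bounded and $K\ge1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:alpha}}

Equation \eqref{NLS} means that $i\partial_t\varphi=h\varphi$ with
$h:=K-1+\Vp(t,(x,0))+b|\Phi|^2$. Hence $p$ is $C^1$ in operator norm with
$\dot p=-i[h,p]$. By the product rule, $P_n$ is $C^1$ with
$\dot P_n=-i[\sum_jh_j,P_n]$ on $\mathcal D(H(t))$. Furthermore,
\[
H(t)-\sum_{j=1}^Nh_j=\frac1{N-1}\sum_{i<j}Z_{ij}+\frac{NE_0}{\eps^2}.
\]
Put $F(n):=\log(1+\frac n{\delta N})$. By the symmetry of $\psi$,
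\begin{equation}\label{derivative}
\frac{\d}{\d t}\alpha_\delta=\frac{iN}2\lr{\psi,[Z_{12},F(\mathcal N)]\psi}
=N\sum_{m>n}\big(F(m)-F(n)\big)\operatorname{Im}\lr{\ps m,Z_{12}\ps n}.
\end{equation}
Insert $1=p_1p_2+p_1q_2+q_1p_2+q_1q_2$ on both sides of $Z_{12}$. Since $Z_{12}$ commutes
with $\sum_{j\ge3}q_j$, a term vanishes unless it has exactly $m-n$ more factors $q$ on
the left than on the right. So only $m=n+1$ and $m=n+2$ contribute. By the symmetry in
particles $1$ and $2$, and because $q_1q_2(U_1+U_2)p_1p_2=0$,
\[
\lr{\ps{n+1},Z_{12}\ps n}=2J^{(1)}_n+2J^{(3)}_n,\qquad
\lr{\ps{n+2},Z_{12}\ps n}=J^{(2)}_n .
\]
The claim follows from \eqref{derivative} and
$0\le N\big(F(m)-F(n)\big)\le\frac{m-n}{\delta+n/N}$.\qed

\subsection{Proof of Proposition~\ref{prop:J}}

The bound on $\sum_na_n^2$ is Lemma~\ref{lem:apriori}(b). Recall that
$\xi_n=K_1^{1/2}q_1\ps n$.

\subsubsection{The bounds for $J^{(1)}_n$ and $J^{(3)}_n$}

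We have $p_2W_{12}p_2=(W*|\varphi|^2)(z_1)\,p_2$ and $q_1U_2p_1=0$. Therefore
$q_1p_2Z_{12}p_1p_2=q_1(|r\rangle\langle\varphi|)_1p_2$, and
\[
|J^{(1)}_n|=\big|\big\langle\xi_{n+1},\big(|K^{-1/2}r\rangle\langle\varphi|\big)_1
p_2\ps n\big\rangle\big|\le R\,a_{n+1}a_n .
\]
By Lemma~\ref{lem:apriori}(c) and Lemma~\ref{lem:count},
\[
|J^{(3)}_n|=\big|\big\langle q_2\xi_{n+1},\big(K_1^{-1/2}Z_{12}p_1\big)q_2\ps n\big\rangle\big|
\ls\norm{q_2\xi_{n+1}}\,\norm{q_2\ps n}\ls\tfrac nN\,a_{n+1}a_n .
\]

\subsubsection{The bound for $J^{(2)}_n$}\label{sec:J2}

Here both factors $q$ stand on the left, and we use symmetry to move one of them to the
right. Let $L:=1+N^{-1/2}K$ and $S_j:=L_1^{-1/2}W_{1j}p_1p_j$ for $j\ge2$. Both
$L_1^{1/2}q_1\ps{n+2}$ and $\ps n$ are symmetric in $z_2,\dots,z_N$, so
\begin{equation}\label{average}
J^{(2)}_n=\lr{L_1^{1/2}q_1\ps{n+2},\Theta},\qquad
\Theta:=\frac1{N-1}\sum_{j=2}^Nq_jS_j\ps n .
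\end{equation}
By Lemma~\ref{lem:count}(a),
\begin{equation}\label{left}
\norm{L_1^{1/2}q_1\ps{n+2}}^2=\tfrac{n+2}N\norm{\ps{n+2}}^2+N^{-1/2}\norm{\xi_{n+2}}^2
\ls\big(\tfrac nN+N^{-1/2}\big)a_{n+2}^2 .
\end{equation}
Now expand $\norm\Theta^2$. Since $q_3$ commutes with $q_2S_2$, and $q_2$ commutes with
$S_3$,
\begin{equation}\label{right}
\norm\Theta^2\le\frac{\onorm{S_2}^2}{N-1}\norm{\ps n}^2
+\big|\lr{S_2q_3\ps n,S_3q_2\ps n}\big| .
\end{equation}
For the first term, $L\ge N^{-1/2}K$ and Lemma~\ref{lem:apriori}(c) give
$\onorm{S_2}^2\ls N^{1/2}$.

For the second term, let $G:=L_1^{-1/2}W_{12}(\varphi\otimes\varphi)\in L^2(\R^6)$. The
integral operator with kernel $G$ is $g\mapsto L^{-1/2}\big(\varphi\,(W*(\varphi g))\big)$.
By Young's inequality, \eqref{sizes} and Lemma~\ref{lem:apriori}(a), its norm is at most
$\norm\varphi_{L^\infty}^2\norm W_{L^1}\ls1$. Write $\mathbf z=(z_4,\dots,z_N)$ and
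$p_1p_2q_3\ps n=\varphi(z_1)\varphi(z_2)\eta(z_3,\mathbf z)$, so that
$\norm\eta\le\norm{q_3\ps n}$. By the symmetry of $\ps n$,
\[
S_2q_3\ps n=G(z_1,z_2)\,\eta(z_3,\mathbf z),\qquad
S_3q_2\ps n=G(z_1,z_3)\,\eta(z_2,\mathbf z).
\]
In the scalar product of these two functions, the integrals over $z_2$ and $z_3$ are
complex conjugates of each other. Thus
\[
\lr{S_2q_3\ps n,S_3q_2\ps n}
=\int\Big|\int_{\R^3}G(z_1,z)\,\overline{\eta(z,\mathbf z)}\d z\Big|^2\d z_1\d\mathbf z
\ls\norm\eta^2\le\tfrac nN\norm{\ps n}^2 .
\]
So \eqref{right} gives $\norm\Theta^2\ls(\frac nN+N^{-1/2})a_n^2$. With \eqref{average}
and \eqref{left}, this proves the bound for $J^{(2)}_n$ and completes part (a).

\subsubsection{The bound for $R(t)$}

Let $\rho:=|\varphi|^2$ and $\kappa:=\norm W_{L^1}$. Then $r=r_1+r_2+r_3$, where
\begin{gather*}
r_1:=(W*\rho-\kappa\rho)\varphi,\qquad
r_2:=\big(\kappa(\chie)^2-b\big)|\Phi|^2\varphi,\\
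r_3:=\big(\Vp(t,z)-\Vp(t,(x,0))\big)\varphi .
\end{gather*}
We have $\norm{\rho(\cdot-z)-\rho}\le|z|\,\norm{\nabla\rho}$, and
$\norm{\nabla\rho}\le2\norm\varphi_{L^\infty}\norm{\nabla\varphi}\ls\eps^{-2}$ by
Lemma~\ref{lem:apriori}(a). Since $|z|\le C\mu$ on the support of $W$,
\[
\norm{r_1}\ls\kappa\mu\norm{\nabla\rho}\,\norm\varphi_{L^\infty}\ls\frac\mu\eps .
\]
Next, $\norm{r_2}\ls1$ by \eqref{sizes} and Lemma~\ref{lem:apriori}(a). The identity
$\kappa\int(\chie)^4=\frac{N-1}Nb_{N,\eps}$ shows that
$\pc r_2=(\frac{N-1}Nb_{N,\eps}-b)|\Phi|^2\varphi$. By \eqref{gap},
$\onorm{K^{-1/2}\qc}\ls\eps$, and hence
\[
\norm{K^{-1/2}r_2}\ls\norm{\pc r_2}+\eps\norm{r_2}\ls|b_{N,\eps}-b|+\tfrac1N+\eps .
\]
As $\norm{r_3}=\nu(t)$ and $K\ge1$, the bound on $R(t)$ follows. Finally,
\[
\nu(t)^2=\int_{\R^3}\big|\Vp(t,(x,\eps y))-\Vp(t,(x,0))\big|^2|\Phi(t,x)|^2\chi(y)^2\d x\d y
\]
is uniformly bounded and tends to zero for each $t$, because $\Vp(t,\cdot)$ is bounded
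and continuous. Dominated convergence, \eqref{regime} and A1 give $\int_{-T}^TR\to0$.\qed

\appendix
\section{Well-posedness of the two evolution equations}\label{app}

The facts in this appendix are standard and concern fixed $N$ and $\eps$. We use the
following case of Kato's theorem \cite{K}; see also \cite{SG}. Let $A$ be self-adjoint,
and let $B(t)$ be bounded and self-adjoint, norm continuous in $t$ and of locally bounded
variation. Then $A+B(t)$ generates a unitary propagator $\mathcal U(t,s)$. It preserves
$\mathcal D(A)$ and is strongly continuous there in the graph norm. For
$u\in\mathcal D(A)$, the map $t\mapsto\mathcal U(t,s)u$ is a $C^1$ solution of the
Schr\"odinger equation.

By A3, $\norm{\Vp(t)-\Vp(s)}_{L^\infty}\le\int_s^t\norm{\dVp(\tau)}_{L^\infty}\d\tau$ for
$s\le t$. So the theorem applies to $H(t)$, which settles \eqref{SE}. It also applies to
$-\partial_x^2+\Vp(t,(x,0))$. Since $H^2(\R)$ is an algebra, the Duhamel formula for this
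propagator and the contraction principle give a unique local solution of \eqref{NLS} in
$C(H^2)\cap C^1(L^2)$. With this regularity, conservation of the norms and
\eqref{balance} follow by differentiation. As $b\ge0$, \eqref{balance} bounds
$\norm{\Phi(t)}_{H^1}$, and hence $\norm{\Phi(t)}_{L^\infty}$, on bounded time intervals.
The estimate $\norm{|u|^2u}_{H^2}\le C\norm u_{L^\infty}^2\norm u_{H^2}$ and Gr\"onwall's
inequality then exclude blow-up in $H^2$.

\end{document}
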